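# Prescribing the spectra of self-affine spectral measures: position, Beurling dimension and density

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Lai proved that every singular self-affine measure generated by a Hadamard triple has a spectrum of Beurling dimension zero. We prove that such a measure has a spectrum that follows any given sequence $(x_k)\subset\mathbb R^d$ with error $O(k^{1/s})$ and is otherwise arbitrarily lacunary. The exponent $s$ is explicit, and the error is optimal for self-similar measures. We also realize all Beurling dimensions in an explicit interval $[0,s_*]$, with all densities at the interior dimensions. This is the exact range of dimensions for several classes, including all self-similar Hadamard triples in $\mathbb R^d$. If the mask has finitely many zeros modulo $\mathbb Z^d$, as it always does on the line, no Hadamard triple is needed: spectrality suffices.

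## 1. Introduction

Let $R\in M_d(\mathbb Z)$ be expansive, let $S=R^T$, and let $B\subset\mathbb Z^d$ have $q\ge2$ elements. The self-affine measure $\mu=\mu(R,B)$ is the law of $\sum_{j\ge1}R^{-j}\omega_j$, where the digits $\omega_j$ are independent and uniform on $B$. Put
$$e_\xi(x)=e^{2\pi i\langle\xi,x\rangle},\qquad m(\xi)=\frac1q\sum_{b\in B}e_\xi(b),\qquad \widehat\mu(\xi)=\int e_\xi\,d\mu=\prod_{j\ge1}m(S^{-j}\xi).$$
A set $\Lambda$ is a *spectrum* if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$.

We call $L\subset\mathbb Z^d$ a *partner* of $(R,B)$ if $(R,B,L)$ is a Hadamard triple. This means that $\#L=q$ and $m(S^{-1}(\ell-\ell'))=0$ for distinct $\ell,\ell'\in L$. A partner remains one after an integer translation, or after changing its elements modulo $S\mathbb Z^d$.

We use the sup norm $|\cdot|$. Let $M_X(h)$ be the supremum of the number of points of $X$ in a cube $x+[-h,h]^d$, which we call a cube of radius $h$. The Beurling dimension and densities of $X$ are
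$$\dim X=\limsup_{h\to\infty}\frac{\log M_X(h)}{\log h},\qquad D_t^+(X)=\limsup_{h\to\infty}\frac{M_X(h)}{h^t}.$$
A *gauge* is a nondecreasing unbounded function $g:(0,\infty)\to[1,\infty)$. We write $D_g(X)=\limsup_{h\to\infty}M_X(h)/g(h)$.

### 1.1. Previous results

Dutkay, Haussermann and Lai [DHL] proved that Hadamard triples generate spectral measures. Extending an example of Dai, He and Lai [DaHL], An and Lai [AL] proved that there is a spectrum of dimension zero if $q<|\det R|$. They obtained geometrically lacunary spectra under the extra assumption that the periodic zero set $\{\xi:\widehat\mu=0\text{ on }\xi+\mathbb Z^d\}$ is empty.

The dimension of a spectrum is at most the similarity dimension in the self-similar case [DHSW]. In general it is at most the upper entropy dimension of the measure [Sh].

On the line, Li and Wu [LW1] proved an intermediate value theorem for the dimensions of spectra of certain Moran measures. Lu obtained all dimensions in $[0,\log q/\log|R|]$ for one-dimensional Hadamard triples (see the accounts in [LY, YW]). Yang and Wang [YW] extended this to the product-form triples of [AL2]. For one-dimensional Hadamard triples, Liu and Yan [LY] and Lu [Lu] prescribed both dimension and density, at dimensions strictly between the endpoints.

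In higher dimensions, the intermediate value theorems I know of concern particular planar measures. Li and Wu [LW2] found the exact range of dimensions for Sierpiński-type measures with diagonal $R$. Chen, Wu and Zhang [CWZ] prescribed dimension and density for $R=\begin{pmatrix}2&1\\0&2\end{pmatrix}$ and $B=\{(0,0),(1,0)\}$.

### 1.2. New results

We work under either of two hypotheses.

- **(H)** $(R,B)$ has a partner.
- **(F)** $\mu$ is spectral, and $m$ has finitely many zeros modulo $\mathbb Z^d$.

For $d=1$, hypothesis (F) says only that $\mu$ is spectral.

Let $p$ run over the monic irreducible factors over $\mathbb Q$ of the characteristic polynomial of $R$. Define
$$\sigma_p=|p(0)|^{1/\deg p}>1,\qquad \sigma=\max_p\sigma_p,\qquad s=\frac{\log q}{\log\sigma}.$$
If all eigenvalues of $R$ have modulus $\rho$, then $\sigma=\rho$. In general $\sigma$ can be smaller than the spectral radius.

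**Theorem 1.** *Assume $q<|\det R|$, and assume (H) or (F). There is a constant $K=K(R,B)$ with the following property. Let $x_1,x_2,\dots$ be any infinite, finite or empty sequence in $\mathbb R^d$, and let $\Phi:[0,\infty)\to[0,\infty)$ be any function. Then $\mu$ has continuum many spectra $\{\lambda_k\}_k\cup\{\xi_j\}_{j\ge1}$, with all listed points distinct, such that*
$$|\lambda_k-x_k|\le Kk^{1/s}\quad\text{for all }k,\qquad |\xi_{j+1}|>\Phi(|\xi_j|)\quad\text{for all }j.$$

The empty sequence already strengthens the theorem of An and Lai. It gives spectra that grow as fast as we please, with no condition on the periodic zero set. Taking $|x_k|=(k/\zeta)^{1/t}$, with $0<t<s$ and $\zeta>0$, gives spectra with the exact asymptotics $\#(\Lambda\cap[-h,h]^d)\sim\zeta h^t$.

For dimensions we can go beyond $s$. Put
$$V_p=\ker p(S)^d\subset\mathbb R^d,\qquad U(\rho)=\bigoplus_{\sigma_p\le\rho}V_p.$$
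Under (H), let $Q(\rho)$ be the maximum of $\#(L\cap U(\rho))$ over all partners $L$. Let $\rho_1<\dots<\rho_a=\sigma$ be the distinct values of $\sigma_p$, and let $\rho_0=1$. Then $Q(\rho_0)=1$ and $Q(\rho_a)=q$. Define
$$s_*=\sum_{i=1}^a\frac{\log Q(\rho_i)-\log Q(\rho_{i-1})}{\log\rho_i}=\int_1^\infty\frac{\log Q(\rho)}{\rho(\log\rho)^2}\,d\rho\ \ge\ s.\tag{1}$$
If (H) fails, put $s_*=s$.

**Theorem 2.** *Under the assumptions of Theorem 1, each of the following conditions is satisfied by continuum many spectra $\Lambda$.*

1. *$\dim\Lambda=t$, for any given $t\in[0,s_*]$.*
2. *$\dim\Lambda=t$ and $D^+_t(\Lambda)=\zeta$, for any given $t\in(0,s_*)$ and $\zeta\in[0,\infty]$. The same holds for $t=s$ and all sufficiently small $\zeta\ge0$.*
3. *$D_g(\Lambda)=1$, for any given gauge with $\liminf_{h\to\infty}g(h)/h^s=0$.*
4. *Under (F): $\dim\Lambda=t$ and $D_t^+(\Lambda)=\zeta$, for any $t>0$ and $\zeta\in[0,\infty]$ such that some spectrum $\Lambda_0$ has $\dim\Lambda_0>t$ or $D_t^+(\Lambda_0)>\zeta$.*

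By part 4, under (F) the densities attained at any fixed positive dimension form an interval, even at the top dimension. For these measures this proves the interval assertion of a conjecture of Dai, Fu and He, quoted in [LY, Conjecture 1.2].

**Theorem 3.** *Under the assumptions of Theorem 1, the set of Beurling dimensions of all spectra is exactly $[0,s_*]$ in each of the following cases.*

- *(a) All eigenvalues of $R$ have the same modulus $\rho$. Here $s_*=s=\log q/\log\rho$.*
- *(b) (F) holds, and $m$ has no rational zero in $\bigoplus_{\sigma_p<\sigma}V_p$. Here $s_*=s$. In particular, if (F) holds and the characteristic polynomial is irreducible, the range is $[0,\ d\log q/\log|\det R|]$.*
- *(c) All zeros of $m$ lie in $S^{-1}\mathbb Z^d$. Here (H) holds and $s_*$ is given by (1).*

*If $R$ is a similarity, or in case (b), the error in Theorem 1 cannot be improved to $o(k^{1/s})$.*

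Case (a) covers every singular spectral measure $\mu(R,B)$ on the line, and every singular self-similar measure generated by a Hadamard triple in any dimension. Outside (a)–(c), I do not claim that $s_*$ is the largest possible dimension.

**Examples.** For $B=\{(0,0),(1,0),(0,1)\}$, the zeros of $m$ are $\pm(\frac13,-\frac13)+\mathbb Z^2$. So (H) and (c) hold for every expansive $R\in3M_2(\mathbb Z)$. For
$$R=\begin{pmatrix}3&0\\0&9\end{pmatrix},\qquad\begin{pmatrix}6&3\\3&6\end{pmatrix},\qquad\begin{pmatrix}6&3\\3&3\end{pmatrix},$$
the exact ranges are $[0,\frac12]$, $[0,1]$ and $[0,1]$. The first is known from [LW2]. The second matrix has the same eigenvalues as the first, but its partner $\{0,\pm(1,-1)\}$ lies in $U(3)$. The third has an irreducible characteristic polynomial and $\sigma=3$, although its spectral radius exceeds $7$.

### 1.3. Method

We start from a spectrum and translate whole blocks of it, as one slides columns in a cube tiling. Each translation yields another spectrum. Several ideas come from earlier work:

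- the tree structure of spectra [DHS, DaHL];
- the shifts $S^nz$ with $\widehat\mu(z)\ne0$, and the use of different spectra in different rows [AL];
- the completion of a prescribed core by a lacunary set, used on the line in [LY, Lu].

The only substantial result used without proof is the structure theorem of [DHL], stated in Section 5.

Translating $B$ affects none of the statements, so we assume $0\in B$. We write $H(X)$ for the closed span of $\{e_\lambda:\lambda\in X\}$ in $L^2(\mu)$. The letters $c,K$ denote positive constants that may change from line to line.

## 2. Two preliminary lemmas

The first lemma is the no-overlap theorem of Deng and Chen [DC]. We include a short proof.

**Lemma 2.1.** *If $\mu$ is spectral, the digits $\omega_j$ are almost surely functions of $x=\sum_jR^{-j}\omega_j$.*

*Proof.* Let $\tau_b(x)=R^{-1}(x+b)$, and write $q^{-1}(\tau_b)_*\mu=f_b\mu$, so that $\sum_bf_b=1$. For a Borel set $A$, the measures $1_{\tau_bA}f_b\mu$, $b\in B$, are translates of one another. They have the same mass, and their Fourier transforms have the same modulus. By Parseval's identity,
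$$\eta(A)=\int_{\tau_bA}(f_b-f_b^2)\,d\mu$$
does not depend on $b$.

We have $f_b(1-f_b)=\sum_{b'\ne b}f_bf_{b'}\le\sum_{b'\ne b}f_{b'}(1-f_{b'})$. Hence the compact support $\Sigma$ of $\eta$ satisfies $\Sigma+b\subset\bigcup_{b'\ne b}(\Sigma+b')$ for every $b$. Taking $b$ to be the unique maximizer on $B$ of a linear functional shows that $\Sigma$ is empty.

Thus $f_b\in\{0,1\}$ almost everywhere, and $\omega_1$ is almost surely the $b$ with $f_b(x)=1$. Apply this to $Rx-\omega_1$ and iterate. ∎

For spectral $\mu$, separating the first $n$ digits from the others therefore gives
$$L^2(\mu)=L^2(B^n)\otimes L^2(\mu),\qquad e_\xi=u_n(\xi)\otimes e_{S^{-n}\xi}.\tag{2}$$
Here $B^n$ carries the uniform probability, and $u_n(\xi)(\omega)=e_\xi(\sum_{j\le n}R^{-j}\omega_j)$. The map $u_n$ is $S^n\mathbb Z^d$-periodic, and
$$\langle u_n(\xi),u_n(\xi')\rangle=m_n(\xi-\xi'),\qquad\text{where } m_n(\xi)=\prod_{j=1}^nm(S^{-j}\xi).$$

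The second lemma explains the role of the numbers $\sigma_p$.

**Lemma 2.2.** *Fix an integer $N\ge1$. There are $c,K>0$ such that, for all $n\ge0$ and $\rho\ge1$:*

1. *if $v\in N^{-1}S^n\mathbb Z^d$ has a nonzero component in $V_p$, then $|v|\ge c\sigma_p^n$;*
2. *every point of $U(\rho)$ is within $K\rho^n$ of $S^n(\mathbb Z^d\cap U(\rho))$.*

*Proof.* The projection onto $V_p$ is rational and commutes with $S$. So for part 1 it suffices to treat $v=S^nk$ with $0\ne k\in\mathbb Z^d\cap V_p$.

Take the largest $j$ with $y=p(S)^jk\ne0$, and put $r=\deg p$. Since $p$ is irreducible and $p(S)y=0$, the integer vectors $y,Sy,\dots,S^{r-1}y$ are independent. Their Gram determinant is a positive integer, so their parallelepiped has $r$-volume at least $1$. On their span, $S$ has determinant $\pm p(0)$.

Hence the vectors $S^{n+i}y=S^ip(S)^jv$, $0\le i<r$, span a parallelepiped of volume at least $|p(0)|^n$. Each has length at most $K|v|$. This proves part 1.

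The lattice $S^n(\mathbb Z^d\cap V_p)$ in $V_p$ has covolume a constant times $\sigma_p^{n\dim V_p}$. Its first minimum is at least $c\sigma_p^n$. By Minkowski's second theorem, all its successive minima are $O(\sigma_p^n)$, and hence so is its covering radius. Summing over the $p$ with $\sigma_p\le\rho$ proves part 2. ∎

## 3. Arithmetic spectra

This section does not use the assumption $q<|\det R|$.

A spectrum $\Lambda$ is *arithmetic*, with integer parameters $N\ge1$ and $n_0\ge0$, if for all $n\ge n_0$ and $\lambda,\lambda'\in\Lambda$,
$$\lambda-\lambda'\notin N^{-1}S^n\mathbb Z^d\quad\Longrightarrow\quad m_n(\lambda-\lambda')=0.\tag{3}$$
For $n\ge n_0$, an *$n$-cell* is a coset of $N^{-1}S^n\mathbb Z^d$ in $\mathbb R^d$. An *$n$-block* is a nonempty intersection of $\Lambda$ with an $n$-cell. Any two cells are nested or disjoint. Two distinct points lie in different $n$-cells for large $n$.

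For an $n$-block $C$, put $W_C=\operatorname{span}\{u_n(\lambda):\lambda\in C\}$. Its *weight* is $w(C)=q^{-n}\dim W_C$.

**Lemma 3.1.** *Let $C$ be an $n$-block of an arithmetic spectrum, and let $v\in S^n\mathbb Z^d$.*

1. *$H(C)=W_C\otimes L^2(\mu)$, and $e_vH(C)=H(C)$.*
2. *$q^{-n}\le w(C)\le N^dq^{-n}$. For $n'\ge n$, the weights of the $n'$-blocks in $C$ sum to $w(C)$.*
3. *Replacing $C$ by $C+v$ gives an arithmetic spectrum with the same parameters.*

*Proof.* By (3), the spaces $W_C$ of different $n$-blocks are orthogonal. By (2), $H(C)\subset W_C\otimes L^2(\mu)$. The spaces $H(C)$ together span $L^2(\mu)$, so each inclusion is an equality. Since $e_v=1\otimes e_{S^{-n}v}$, part 1 follows.

The map $u_n$ takes at most $N^d$ values on an $n$-cell, which gives the bounds on $w(C)$. Part 1 at levels $n$ and $n'$ gives $W_C\otimes L^2(B^{n'-n})=\bigoplus_{C'\subset C}W_{C'}$, which gives additivity.

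The replacement in part 3 exchanges one orthonormal basis of $H(C)$ for another, so it yields a spectrum. Only differences between a point of $C$ and a point outside $C$ change, and they change by $\pm v$. At levels below $n$, this affects neither side of (3). At levels at least $n$, (3) holds because $m_n$ still vanishes on these differences. ∎

We call the operation in part 3 a *move*. It keeps each point in its $n$-cell.

**Lemma 3.2.** *Under (F), every spectrum is arithmetic.*

*Proof.* Write the zero set of $m$ as $\Theta+\mathbb Z^d$ with $\Theta$ finite. The product defining $\widehat\mu$ vanishes only if a factor does. So every nonzero difference of points of a spectrum $\Lambda$ has the form $S^j(\theta+k)$, with $j\ge1$, $\theta\in\Theta$ and $k\in\mathbb Z^d$.

Use a bar for images in the $\mathbb Q$-vector space $\mathbb R^d/\mathbb Q^d$. Let $G$ be the group generated by all $S^j\bar\theta$, $j\ge0$. It is torsion-free, and it is finitely generated by the Cayley–Hamilton theorem. So $S$ acts on $G$ by an integer matrix. That matrix is annihilated by the characteristic polynomial of $S$, so it is expansive. Therefore $S$ is injective on $G$, and $\bigcap_nS^nG=\{0\}$.

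We claim that $\bar\Lambda$ is finite. Suppose it contains distinct points $\alpha,\beta$, and choose $J$ with $\beta-\alpha\notin S^JG$. Any third point $\gamma$ satisfies $\gamma-\alpha=S^j\bar\theta$ and $\gamma-\beta=S^{j'}\bar\theta'$. Subtracting shows that $\min(j,j')<J$. This leaves finitely many possibilities for $\gamma$.

Choose $n_0$ so that $S^{n_0}G$ contains no nonzero difference of points of $\bar\Lambda$. Choose $N$ with $\Theta\cap\mathbb Q^d\subset N^{-1}\mathbb Z^d$.

Let $n\ge n_0$, and let $\lambda\ne\lambda'$ satisfy $m_n(\lambda-\lambda')\ne0$. Then $\lambda-\lambda'=S^j(\theta+k)$ with $j>n$. The choice of $n_0$ forces $S^j\bar\theta=0$, so $\theta$ is rational. Hence $\lambda-\lambda'\in N^{-1}S^n\mathbb Z^d$. ∎

Call a subset $P$ of a spectrum *locally finite* if every point of the spectrum lies in a block that meets $P$ in a finite set.

**Lemma 3.3 (placement).** *Suppose $\mu$ has an arithmetic spectrum. Then there are $K,N,n_0$ with the following property. For every sequence $(x_k)_{k\ge1}$ in $\mathbb R^d$, some arithmetic spectrum with parameters $N,n_0$ contains a locally finite set of distinct points $\lambda_k$ with $|\lambda_k-x_k|\le Kk^{1/s}$.*

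*Proof.* Take an arithmetic spectrum $\Lambda$, and increase $n_0$ until it has at least two $n_0$-blocks. Divide the $n_0$-cells meeting $\Lambda$ into two nonempty families. Call their unions $A_0,A_1$ the two *sides*. Moves do not change the spaces $\mathcal H_i=H(\Lambda\cap A_i)$. At every level, the blocks in each side have total weight at least $\delta=q^{-n_0}$.

We perform a sequence of moves, and *freeze* points of the current spectrum along the way. When the $j$-th point is frozen, we assign to it a *guard*. This is a cell containing it, of a level $l_j$ with $N^dq^{-l_j}\le2^{-j-1}\delta$. We only move blocks whose cells miss all existing guards, so frozen points never move.

*Step $k$.* This step can be performed in any side that contains at most $k$ frozen points. Let $n\ge n_0$ be least with $kN^dq^{-n}<\delta/2$. Then $q^n\le Kk$.

An $n$-cell in this side that meets a guard either lies inside that guard or contains a frozen point. By Lemma 3.1(2), the blocks of the first kind have total weight at most $\delta/2$. Those of the second kind have total weight at most $kN^dq^{-n}<\delta/2$. So the side contains an $n$-block whose cell misses all guards.

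By Lemma 2.2(2) with $\rho=\sigma$, we can move this block so that one of its points, $\lambda_k$, satisfies
$$|\lambda_k-x_k|\le K\sigma^n=K(q^n)^{1/s}\le K'k^{1/s}.$$
Freeze $\lambda_k$.

*The schedule.* We perform Steps $1,2,3,\dots$ in phases. In phase $r$, the side $A_i$ with $i\equiv r\pmod 2$ is active. The phase has two parts.

- Freeze finitely many points in the other side $A_{1-i}$. Choose them so that the span of their exponentials comes within $1/r$ of each of the first $r$ terms of a fixed dense sequence in $\mathcal H_{1-i}$.
- Perform one or more steps in $A_i$, until the index of the next step is at least the number of frozen points in $A_{1-i}$.

Each step freezes one point. So, before Step $k$, the active side contains at most $k$ frozen points, as required.

Let $\Lambda'$ be the set of all points ever frozen. Any two of them belong to a common arithmetic spectrum with parameters $N,n_0$. So $\Lambda'$ is orthogonal and satisfies (3). The schedule gives $H(\Lambda')\supset\mathcal H_0\oplus\mathcal H_1=L^2(\mu)$. Finally, a guard contains no $\lambda_k$ chosen after it was assigned. Hence $\{\lambda_k\}$ is locally finite. ∎

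A *tree spectrum* is an arithmetic spectrum contained in $\mathbb Z^d$ with $N=1$ and $n_0=0$.

**Lemma 3.4.** *If $\mu$ has a tree spectrum, then (H) holds, and the maximal dimension of a tree spectrum is $s_*$.*

*Proof.* In a tree spectrum every $n$-block has weight $q^{-n}$. So each $(j-1)$-block contains exactly $q$ blocks of level $j$, its *children*. Choose one point from each child, and write these points as $\lambda+S^{j-1}L$, where $\lambda$ is any point of the parent. By (3), $L$ is a partner. In particular (H) holds.

For $h\ge1$, definition (1) gives
$$\sum_{j\ge1}\log Q(h^{1/j})=\sum_i\Big\lfloor\frac{\log h}{\log\rho_i}\Big\rfloor\log\frac{Q(\rho_i)}{Q(\rho_{i-1})}=s_*\log h+O(1).\tag{4}$$

*Upper bound.* Let $X$ be the part of a tree spectrum in a cube of radius $h\ge1$. By Lemma 2.2(1), two points of $X$ in the same $(j-1)$-block differ by an element of $U((Kh)^{1/j})$. In the first paragraph, choose $\lambda$ and the points of the children in $X$ whenever possible. This shows that $X$ meets at most $Q((Kh)^{1/j})$ children of each $(j-1)$-block. Blocks separate points, so (4) gives $\#X=O(h^{s_*})$.

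*Lower bound.* We use two operations that produce tree spectra from a tree spectrum $\Lambda'$.

- Form $L+S\Lambda'$, where $L$ is a partner.
- In another tree spectrum, replace an $n$-block $C\ni\lambda$ by $\lambda+S^n\Lambda'$. This can be done simultaneously, with different $\Lambda'$, in any family of disjoint blocks.

Both operations give spectra, because by (2) the exponentials of $\lambda+S^n\Lambda'$ form an orthonormal basis of $u_n(\lambda)\otimes L^2(\mu)$. Condition (3) follows from the periodicity of $m_n$ and the identity $m_{n+j}(S^n\xi)=m_j(\xi)$ for $\xi\in\mathbb Z^d$.

Fix a large $h$, and let $J=\lfloor\log h/\log\rho_1\rfloor$. For $j\le J$, choose a partner $L_j$ with $Q(h^{1/j})$ elements in $U_j=U(h^{1/j})$. By Lemma 2.2(2), we may change these elements modulo $S(\mathbb Z^d\cap U_j)$ so that $|S^{j-1}\ell|\le Kh$ for each of them. By (4), the tree spectrum
$$\Lambda^{h}=L_1+SL_2+\dots+S^{J-1}L_J+S^J\Lambda'$$
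then has at least $ch^{s_*}$ points in a cube of radius $Kh\log h$.

Since $q\ge2$, a tree spectrum has infinitely many pairwise disjoint blocks $C_i\ni\lambda_i$, say of levels $n_i$. Replace $C_i$ by $\lambda_i+S^{n_i}\Lambda^{h_i}$, where $h_i\to\infty$ and $\log h_i\ge\|S^{n_i}\|$. The resulting tree spectrum has dimension at least $s_*$. ∎

## 4. Flexible spectra

We now isolate the properties needed to make a spectrum sparse. A spectrum $\Lambda$ is *flexible* if it is equipped with partitions $\mathcal P_1,\mathcal P_2,\dots$ and vectors $v_n\in\mathbb R^d$ such that:

- each partition refines the previous one, and any two points are eventually separated;
- $|v_n|\to\infty$, and $e_{v_n}$ converges weakly in $L^2(\mu)$ to a constant $\kappa\ne0$;
- $e_{v_n}H(C)=H(C)$ for every $C\in\mathcal P_n$.

We again call the members of the partitions *blocks*.

Replacing one block $C\in\mathcal P_n$ by $C+v_n$ gives another spectrum. It is flexible, with the transported partitions and the same vectors. Indeed, the spans of blocks containing $C$ or disjoint from $C$ do not change, and the spans of blocks inside $C$ are multiplied by $e_{v_n}$.

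Call $P\subset\Lambda$ *closed* if each point of $\Lambda\setminus P$ lies in a block disjoint from $P$. Every subset of a locally finite set is closed. The union of a closed set and a finite set is closed.

**Lemma 4.1.** *If $q<|\det R|$, every arithmetic spectrum is flexible. One can take $\mathcal P_n$ to consist of the $(n+n_0)$-blocks, with vectors $v_n$ depending only on $R,B,n_0$.*

*Proof.* The support $T$ of $\mu$ satisfies $T=\bigcup_b\tau_bT$, so it is Lebesgue-null. Hence the image of $\mu$ on $\mathbb R^d/\mathbb Z^d$ is not Haar measure, and $\widehat\mu(z)\ne0$ for some $z\in\mathbb Z^d\setminus\{0\}$.

The function $e_{S^nz}$ has mean $\widehat\mu(z)$ and is independent of the first $n$ digits. So it converges weakly to $\widehat\mu(z)$. Take $v_n=S^{n+n_0}z$ and apply Lemma 3.1(1). ∎

**Lemma 4.2 (lacunary completion).** *Let $P$ be a closed subset of a flexible spectrum $\Lambda$, with $\Lambda\setminus P$ infinite. For every $\Phi$, there are continuum many spectra $P\sqcup\{\xi_j\}_{j\ge1}$ with $|\xi_{j+1}|>\max(|\xi_j|,\Phi(|\xi_j|))$ for all $j$.*

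*Proof.* We maintain a flexible spectrum, still called $\Lambda$, and a closed subset $X$. The set $X$ consists of $P$ and the finitely many $\xi_j$ chosen so far. Fix a sequence in $L^2(\mu)$ in which every member of a countable dense set occurs infinitely often. We run one round for each term $f$ of this sequence.

At the start of the round, put
$$\Delta=\operatorname{dist}(f,H(X))^2=\sum_{\lambda\in\Lambda\setminus X}|\langle f,e_\lambda\rangle|^2.$$
Choose a nonempty finite set $F\subset\Lambda\setminus X$ that carries at least half of this sum. Treat the points $\lambda\in F$ in turn. For all large $n$:

- the $\mathcal P_n$-block of $\lambda$ contains no point of $X$ and no other untreated point of $F$;
- $|\langle f,e_{\lambda+v_n}\rangle|^2\ge\frac12|\kappa|^2|\langle f,e_\lambda\rangle|^2$, by weak convergence;
- $|\lambda+v_n|$ exceeds the bound required of the next $\xi_j$.

Choose such an $n$, translate the block by $v_n$, and add $\lambda+v_n$ to $X$ as the next $\xi_j$. The set $X$ remains closed. At the end of the round,
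$$\operatorname{dist}(f,H(X))^2\le(1-|\kappa|^2/4)\,\Delta.$$

The increasing union of the sets $X$ is orthogonal, since each $X$ lies in a spectrum. By the last inequality its closed span contains every $f$ in our sequence. So it is a spectrum.

At each choice of $n$, infinitely many different values of $\xi_j$ are available. The final spectrum determines $\xi_j$ as its $j$-th smallest point, in norm, outside $P$. Hence we obtain continuum many spectra. ∎

**Lemma 4.3 (thinning).** *Let $P\subset\mathbb R^d$ be uniformly discrete, and let $g$ be a gauge with $D_g(P)\ge1$. Then some $P'\subset P$ has $D_g(P')=1$.*

*Proof.* Note that $D_g$ is subadditive and vanishes on finite sets.

*Case 1: $D_g(P)=\infty$.* We build finite sets $\emptyset=F_0\subset F_1\subset\cdots$ in $P$ such that $M_{F_j}\le g$ everywhere, and $M_{F_j}(h_j)>g(h_j)-1$ for some $h_j>j$. Their union is the required $P'$.

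Suppose $F_{j-1}$ is given. By uniform discreteness, $P$ is a finite union of sets whose points are more than $2j$ apart. One of these sets has $D_g=\infty$. Discard its finitely many points within distance $2j$ of $F_{j-1}$. Add its remaining points to $F_{j-1}$ one at a time.

There is a first moment at which some cube, of radius $h_j$ say, contains more than $g(h_j)\ge1$ points. This cube contains the newest point and another point, so $h_j>j$. Let $F_j$ be the set just before this last addition.

*Case 2: $D_g(P)<\infty$.* In each half-open orthant, number the points of $P$ so that the points in any half-open dyadic cube of side at least $1$ receive consecutive numbers. To do so, exhaust the orthant by the nested dyadic cubes at the origin, and list subcubes recursively.

For $0\le\theta\le1$, let $P_\theta$ consist of the points whose number $i$ has fractional part $\{i\sqrt2\}<\theta$. Fix $\theta<\theta'$. Equidistribution of an irrational rotation is uniform in the starting point. So among any $k$ consecutive integers $i$, at most $2(\theta'-\theta)k+O_{\theta,\theta'}(1)$ have $\{i\sqrt2\}\in[\theta,\theta')$.

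A cube of radius $h\ge1$ is covered by $3^d$ dyadic cubes with side in $(h,2h]$. Each of these contains at most $M_P(h)$ points of $P$. Hence
$$D_g(P_{\theta'}\setminus P_\theta)\le2\cdot3^d(\theta'-\theta)D_g(P).$$
Thus $\theta\mapsto D_g(P_\theta)$ is continuous. It runs from $0$ to $D_g(P)$, so it takes the value $1$. ∎

**Proposition 4.4.** *Let $g$ be a gauge. If some flexible spectrum $\Lambda$ has $D_g(\Lambda)>1$, then continuum many spectra have $D_g=1$.*

*Proof.* Fix $a$ with $1<a<D_g(\Lambda)$. Choose sets $F_j\subset\Lambda$ of size $\lfloor ag(h_j)\rfloor$, contained in cubes of radii $h_j\to\infty$. There are countably many blocks. So, after passing to a subsequence,
$$\nu(C)=\lim_{j\to\infty}\frac{\#(C\cap F_j)}{g(h_j)}$$
exists for every block $C$.

For $y\in\Lambda$, put $\alpha(y)=\inf_{C\ni y}\nu(C)$. Finitely many distinct points lie in disjoint blocks, so $\sum_y\alpha(y)\le a$. Choose a finite set $Y\subset\Lambda$ with $\sum_{y\notin Y}\alpha(y)<a-1$. Enumerate $\Lambda\setminus Y=\{y_1,y_2,\dots\}$, and choose blocks $C_k\ni y_k$ with $\sum_k\nu(C_k)<a-1$.

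Choose increasing sequences $(k_i)$ and $(j_i)$ recursively. First take $k_i$ with $y_{k_i}\notin F_{j_1}\cup\dots\cup F_{j_{i-1}}$. Then take $j_i$ so large that
$$P_i=F_{j_i}\setminus(C_1\cup\dots\cup C_{k_i})$$
has more than $g(h_{j_i})$ points.

The set $P=\bigcup_iP_i$ has $D_g(P)\ge1$. It omits every $y_{k_i}$, and it meets each $C_k$ in a finite set. It is uniformly discrete, because $\widehat\mu\ne0$ near the origin.

Lemma 4.3 gives $P'\subset P$ with $D_g(P')=1$. The set $P'\cup Y$ is closed and has infinite complement in $\Lambda$. Complete it by Lemma 4.2, and let $E=\{\xi_j\}$.

Take $\Phi$ increasing with $\Phi(r)\ge2r+1$. If $i<j$ and $\xi_i,\xi_j$ lie in a cube of radius $h$, then $|\xi_j|\le4h$. Therefore
$$M_E(h)\le1+\#\{j:|\xi_j|\le4h\}.$$
Also $|\xi_{j+1}|>\Phi(j-1)$, so $M_E=o(g)$ if $\Phi$ grows fast enough. All the completed spectra then have $D_g=1$. ∎

## 5. General Hadamard triples

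Let $\mathbb Z[R,B]$ be the group generated by $\bigcup_{j\ge0}R^jB$. We use the following structure theorem. Its two cases correspond to an empty and a nonempty periodic zero set. The second case is in [DHL, Sections 6–8, especially Proposition 8.4]. Both cases are reviewed in [AL, Sections 3–4].

**Theorem A [DHL].** *Let $L\ni0$ be a partner of $(R,B)$, where $0\in B$ and $\mathbb Z[R,B]=\mathbb Z^d$. Then one of the following holds.*

**(A1)** *$\mu$ has a spectrum*
$$\bigcup_k\big(J_1+S^{n_1}J_2+\dots+S^{n_1+\dots+n_{k-1}}J_k\big).$$
*Here $0\in J_k$, and $J_k$ is obtained from $L+SL+\dots+S^{n_k-1}L$ by changing its elements modulo $S^{n_k}\mathbb Z^d$.*

**(A2)** *After a unimodular change of coordinates, $R=\begin{pmatrix}R_1&0\\ *&R_2\end{pmatrix}$ on $\mathbb R^r\times\mathbb R^{d-r}$, with $1\le r<d$. The projection $B_1$ of $B$ to $\mathbb Z^r$ has all fibres of size $|\det R_2|$, and $(R_1,B_1)$ has a partner. Moreover, a single full-rank lattice $\Gamma\subset\mathbb R^{d-r}$ is a spectrum for almost every conditional measure of $\mu$ over its first marginal $\mu_1=\mu(R_1,B_1)$.*

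In case (A1), two distinct points of the spectrum differ by an element of $S^{j-1}(\ell-\ell')+S^j\mathbb Z^d$, for some $j\ge1$ and distinct $\ell,\ell'\in L$. This difference lies in $S^n\mathbb Z^d$ for $n<j$, and it is a zero of $m_n$ for $n\ge j$. So the spectrum is a tree spectrum.

In case (A2), apply Parseval's identity first in the fibres and then in $L^2(\mu_1)$. As in [AL], this shows that
$$\bigcup_{\gamma\in\Gamma}\Lambda_\gamma\times\{\gamma\}\tag{5}$$
is a spectrum of $\mu$ for any spectra $\Lambda_\gamma$ of $\mu_1$.

If all the $\Lambda_\gamma$ are flexible with the same vectors $v_n$, then (5) is flexible, with blocks $C\times\{\gamma\}$ and vectors $(v_n,0)$. A subset that is locally finite in each row is then locally finite.

**Proposition 5.1.** *Assume (H) or (F), allowing $q=|\det R|$.*

1. *There is $K$ such that, for every sequence $(x_k)$, some spectrum contains distinct points $\lambda_k$ with $|\lambda_k-x_k|\le Kk^{1/s}$.*
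2. *Some spectrum has dimension at least $s_*$.*

*If $q<|\det R|$, these spectra can be taken flexible, with $\{\lambda_k\}$ locally finite, and with vectors $v_n$ that do not depend on $(x_k)$.*

*Proof.* A finite sequence can be extended arbitrarily, so part 1 for infinite sequences covers finite ones too.

If (F) holds and (H) fails, use Lemmas 3.2, 3.3 and 4.1. Part 2 follows from part 1 with $x_k=0$, since $s_*=s$.

Under (H), we use induction on $d$. First suppose that $\mathbb Z[R,B]=\mathbb Z^d$. In case (A1), Lemmas 3.3, 3.4 and 4.1 give all the assertions.

*Case (A2), part 1.* Use the subscript $1$ for the quantities attached to $(R_1,B_1)$. We have $q=q_1|\det R_2|$. Thus $q<|\det R|$ implies $q_1<|\det R_1|$. Also $q_1\ge2$, since otherwise $\mathbb Z[R,B]\subset\{0\}\times\mathbb Z^{d-r}$. So the induction hypothesis applies to $\mu_1$. From $\sigma(R_1)\le\sigma$ and $|\det R_2|\le\sigma^{d-r}$, we get
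$$s\le s_1+d-r.$$

Write $x_k=(x_k',x_k'')$. For a suitable $K$, at least $k^{(d-r)/s}$ points of $\Gamma$ lie within $Kk^{1/s}$ of $x_k''$. Assign $k$ to one of these points that has received the fewest earlier indices. If $k$ is the $j$-th index assigned to that point, then
$$j\le1+k^{1-(d-r)/s}\le2k^{s_1/s}.$$

For each $\gamma$, apply the induction hypothesis to the subsequence of the $x'_k$ assigned to $\gamma$. This gives a spectrum $\Lambda_\gamma$. In the spectrum (5), the error for the index $k$ is $O(j^{1/s_1}+k^{1/s})=O(k^{1/s})$.

*Case (A2), part 2.* We have $\dim(\Lambda_1\times\Gamma)=\dim\Lambda_1+d-r$. So it suffices to prove
$$s_*\le(s_*)_1+d-r.\tag{6}$$
Let $S_i=R_i^T$, with corresponding subspaces $U_i(\rho)$. Let $\pi$ be the projection onto $\mathbb R^{d-r}$. Then $S$ acts as $S_1$ on $\mathbb R^r\times\{0\}$, and $\pi S=S_2\pi$. Since the fibres of $B$ have equal size, $m(\,\cdot\,,0)$ is the mask of $B_1$.

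Let $L$ be any partner. Group its elements according to $\pi\ell$ modulo $S_2\mathbb Z^{d-r}$. In the group of $\ell_0$, write
$$\ell-\ell_0=(a_\ell,0)+Sk_\ell,\qquad a_\ell\in\mathbb Z^r,\quad k_\ell\in\mathbb Z^d.$$
The $a_\ell$ satisfy the Hadamard orthogonality relations for $(R_1,B_1)$, so the group has at most $q_1$ elements. There are at most $|\det R_2|$ groups, so each has exactly $q_1$ elements. Thus $\{a_\ell\}$ is a partner of $(R_1,B_1)$, however the $k_\ell$ are chosen.

The group $\Xi=\pi(\mathbb Z^d\cap U(\rho))$ is a full lattice in $U_2(\rho)$. Its sublattice $S_2\Xi$ has index $I(\rho)=|\det(S_2|_{U_2(\rho)})|$. Suppose $\ell,\ell_0\in L\cap U(\rho)$ and $\pi(\ell-\ell_0)\in S_2\Xi$. Then we can choose $k_\ell\in\mathbb Z^d\cap U(\rho)$, and this gives $a_\ell\in U_1(\rho)$. It follows that
$$Q(\rho)\le Q_1(\rho)I(\rho).$$
A primary component of $S_2$ of dimension $e$ contributes $e\log\sigma_p$ to $\log I(\rho)$ for $\rho\ge\sigma_p$. So it contributes exactly $e$ to the integral in (1). This proves (6).

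*The general lattice.* Write $\mathbb Z[R,B]=A\mathbb Z^{d'}$, where $A$ is an integer $d\times d'$ matrix of rank $d'$. Define $R'$ and $B'$ by $RA=AR'$ and $B=AB'$. Then $\mathbb Z[R',B']=\mathbb Z^{d'}$ and $\mu=A_*\mu'$, where $\mu'=\mu(R',B')$. A set is a spectrum of $\mu$ exactly when $A^T$ maps it bijectively onto a spectrum of $\mu'$.

The characteristic polynomial of $R'$ divides that of $R$, so $s'\ge s$. The map $A^T$ sends each partner bijectively onto a partner, and sends $U(\rho)$ into $U'(\rho)$. So $s_*'\ge s_*$.

If $d'=d$, all the assertions follow from the case already treated, by a linear change of variables.

If $d'<d$, let $A^+$ be a linear right inverse of $A^T$. For part 1, apply the result for $\mu'$ to the sequence $(A^Tx_k)$. Lift the resulting points $\lambda_k'$ to
$$\lambda_k=x_k+A^+(\lambda_k'-A^Tx_k),$$
and lift all other points by $A^+$. For part 2, lift all points by $A^+$.

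When $d'<d$, every spectrum is flexible with singleton blocks. Take $v_n=nv$ with $0\ne v\in\ker A^T$, so that $e_{v_n}=1$ in $L^2(\mu)$. All subsets are then locally finite. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** Apply Proposition 5.1(1) to an infinite sequence that has $x_k$ in position $2k$ and is otherwise arbitrary. Let $P$ be the set of points that approximate the given $x_k$. It is closed and has infinite complement in the spectrum. Apply Lemma 4.2. ∎

**Proof of Theorem 2.** Dimension $0$ follows from Theorem 1, with the empty sequence and $\Phi(r)=2r+1$.

Let $\Lambda_0$ be a flexible spectrum, and let $t>0$. Suppose a gauge $g(h)=h^{t+o(1)}$ has $D_g(\Lambda_0)>1$. Then Proposition 4.4 gives continuum many spectra with $D_g=1$, and these have dimension $t$. We use the following gauges, defined by these formulas for large $h$.

- Suppose $\dim\Lambda_0>t$ or $D_t^+(\Lambda_0)>\zeta$. Take $g(h)=h^t/\log h$ if $\zeta=0$, take $g(h)=\zeta h^t$ if $0<\zeta<\infty$, and take $g(h)=h^t\log h$ if $\zeta=\infty$. The resulting spectra have $D_t^+=\zeta$.
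- Suppose only that $\dim\Lambda_0\ge t$. Take $g(h)=h^{t-\varepsilon(h)}$, where $\varepsilon(h)$ decreases to $0$ so slowly that $D_g(\Lambda_0)=\infty$.

Proposition 5.1(2) provides a flexible $\Lambda_0$ with $\dim\Lambda_0\ge s_*$. This proves part 1 and the first assertion of part 2.

Proposition 5.1(1), with $x_k=0$, provides a flexible $\Lambda_0$ with $M_{\Lambda_0}(h)\ge ch^s$ for all large $h$. This proves the rest of part 2. Together with Proposition 4.4, it also proves part 3.

Under (F), every spectrum is flexible by Lemmas 3.2 and 4.1. This proves part 4. ∎

**Proof of Theorem 3.** By Theorem 2, only upper bounds are needed. Let $\Lambda$ be any spectrum.

(a) We follow the argument of [DHSW]. In (2), apply Bessel's inequality to $\phi\otimes e_{S^{-n}x}$, where $\phi\in L^2(B^n)$ is a unit vector supported at one point. This gives
$$\sum_{\lambda\in\Lambda}|\widehat\mu(S^{-n}(x-\lambda))|^2\le q^n.$$
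Choose $\varepsilon>0$ with $|\widehat\mu(\xi)|\ge\frac12$ for $|\xi|\le\varepsilon$. Then $M_\Lambda(\varepsilon/\|S^{-n}\|)\le4q^n$. Since $\|S^{-n}\|^{1/n}\to1/\rho$, we get $\dim\Lambda\le s$. If $R$ is a similarity, then $\|S^{-n}\|=O(\rho^{-n})$, and so $M_\Lambda(h)=O(h^s)$.

(b) By Lemma 3.2, $\Lambda$ is arithmetic. Let $\lambda\ne\lambda'$ be points of $\Lambda$ in a cube of radius $h\ge1$. Let $j\ge1$ be least such that $z=S^{-j}(\lambda-\lambda')$ is a zero of $m$.

If $j>n_0$, then (3) gives $\lambda-\lambda'\in N^{-1}S^{j-1}\mathbb Z^d$, so $z$ is rational. By hypothesis, $z$ has a nonzero component in some $V_p$ with $\sigma_p=\sigma$, and so does $\lambda-\lambda'$. Lemma 2.2(1) now gives $\sigma^j\le Kh$.

So, for $n=\max(n_0,\lfloor\log_\sigma(Kh)\rfloor)$, the vectors $u_n(\lambda)$ with $\lambda$ in the cube are pairwise orthogonal. Hence $M_\Lambda(h)\le q^n=O(h^s)$. Since the dimension $s_*\ge s$ is attained, it follows that $s_*=s$.

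(c) Translate $\Lambda$ so that it contains $0$. A nonzero difference of its points has the form $S^jz$ with $j\ge1$ and $m(z)=0$. So it lies in $S^{j-1}\mathbb Z^d$, and it is a zero of $m_n$ for all $n\ge j$. Thus $\Lambda$ is a tree spectrum, and Lemma 3.4 applies.

Finally, for similarities and in case (b), we showed that every spectrum has $M_\Lambda(h)=O(h^s)$. So no spectrum contains distinct points $\lambda_k$ with $|\lambda_k|=o(k^{1/s})$. The sequence $x_k=0$ therefore shows that the error in Theorem 1 is optimal. ∎
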